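\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CB}{\mathcal B}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\hn}[1]{|#1|_{1/2}}
\newcommand{\conv}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Per}{Per}

\title{R\'enyi entropies of the free Fermi gas at high temperature\\ for arbitrary dispersion relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
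We determine when the high-temperature asymptotics of Leschke, Sobolev and Spitzer for the R\'enyi entanglement entropy of the free Fermi gas in $\R^d$ are valid. The Hamiltonian is merely measurable, bounded below, and has a scaling limit. The region is any set of finite volume and perimeter. For R\'enyi indices $1-1/d\le\gamma\le2$, the asymptotics hold if and only if an explicit power of the rescaled Boltzmann factor converges in the $H^{1/2}$ seminorm. The criterion is the same at fixed chemical potential and at fixed density, and the endpoint $1-1/d$ cannot be lowered. For Hamiltonians of power growth of any degree, including the relativistic one, we obtain the asymptotics on Lipschitz regions for all $\gamma>0$. We also answer a question of these authors by proving that the entanglement entropy is strictly positive at every temperature for all $\gamma\le2$.
\end{abstract}

\section{Introduction}

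\subsection{Physical background}

An equilibrium state of non-interacting fermions in $\R^d$ is specified by a one-particle Hamiltonian $h$, a temperature $T>0$ and a chemical potential $\mu$. The entanglement entropy (EE) of a region $\La$ measures the correlations between $\La$ and its complement in this state. For large regions it is proportional to the boundary area, with a coefficient found by Widom \cite{W60,W80}. For smooth $h$ and piecewise smooth $\La$ this was proved in \cite{LSS17} for $d=1$ and in \cite{S19} for $d\ge2$.

Leschke, Sobolev and Spitzer \cite{LSS22} found the leading behaviour of the R\'enyi EE when $T$ tends to infinity as well, at fixed chemical potential and at fixed particle density. They require that $d\ge2$ and that $h$ is smooth, obeys bounds on all its derivatives, and is asymptotically homogeneous of even integer degree. This already excludes the relativistic gas, $h(\xi)=\sqrt{1+|\xi|^2}$, whose high-temperature limit $|\xi|$ is not smooth. They also showed that the EE is positive for R\'enyi index $\gamma\le1$ and can be negative for $\gamma>2$, and they left the range $1<\gamma\le 2$ open.

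Our aim is to replace the regularity assumptions by a necessary and sufficient condition, and to settle the sign.

\subsection{Wiener--Hopf operators and entropies}

Let $d\ge1$. By a \emph{symbol} we mean a bounded function $0\le a\in L^1(\R^d)$. The Fourier multiplier $\op(a)$ has the kernel $\check a(x-y)$, where $\check a(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}a(\xi)\,d\xi$. For a measurable set $X$ with indicator $\chi_X$ put
\[
 D(a,X;f)=\chi_Xf\big(\chi_X\op(a)\chi_X\big)\chi_X-\chi_X\op(f\circ a)\chi_X .
\]
Our standing assumptions are these:
\begin{itemize}
\item $\La\subset\R^d$ is measurable and $0<|\La|<\infty$;
\item $h:\R^d\to\R$ is measurable and bounded below, and $e^{-h/T}\in L^1$ for all $T>0$.
\end{itemize}
Then $a_{T,\mu}=(1+e^{(h-\mu)/T})^{-1}$ is a symbol with $\sup a_{T,\mu}<1$. For $\gamma>0$ let
\[
 \eta_\gamma(t)=\frac{\ln[t^\gamma+(1-t)^\gamma]}{1-\gamma}\quad(\gamma\ne1),\qquad \eta_1(t)=-t\ln t-(1-t)\ln(1-t).
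\]
Following \cite{LSS22}, the EE is
\[
 \mathrm H_\gamma(T,\mu;\La)=\tr D(a_{T,\mu},\La;\eta_\gamma)+\tr D(a_{T,\mu},\La^c;\eta_\gamma).
\]
Both traces exist in $(-\infty,\infty]$ by Proposition~\ref{prop:trace}. The definition is symmetric in $\La$ and $\La^c$, so complements of bounded sets are covered. Our results involve the seminorm and the exponent
\begin{equation}\label{eq:delta}
 \hn u^2=\iint\frac{|u(\xi)-u(\xi')|^2}{|\xi-\xi'|^{d+1}}\,d\xi\,d\xi',\qquad
 \delta=\delta_\gamma=\begin{cases}\gamma,&\gamma<2,\\ 3,&\gamma=2,\\ 2,&\gamma>2.\end{cases}
\end{equation}

\subsection{Summary of the main results}

Theorem~\ref{thm:pos} states that $\mathrm H_\gamma>0$ for all $\gamma\le2$ and all $h$, $T$, $\mu$, $\La$. This answers the question in \cite[Subsection 6.3]{LSS22}.

The main result is Theorem~\ref{thm:main}. Suppose that $h_T(\xi)=h(r_T\xi)/T$ has a limit $h_\infty$ as $T\to\infty$, for some momentum scale $r_T$, and that the fugacity $e^{\mu/T}$ has a finite limit. Let $\La$ have finite perimeter, and let $1-1/d\le\gamma\le2$. Then the two-parameter asymptotics of $\mathrm H_\gamma(T,\mu;\alpha\La)$, as $T\to\infty$ and $\alpha r_T\to\infty$, hold \emph{if and only if}
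\begin{equation}\label{eq:crit}
 \hn{e^{-\delta h_\infty/2}}<\infty\qquad\text{and}\qquad \hn{e^{-\delta h_T/2}-e^{-\delta h_\infty/2}}\to0 .
\end{equation}
The von Neumann entropy is included in every dimension. For $\gamma>2$ the condition is still sufficient, and at fixed density it is still necessary. For $\gamma<1-1/d$ it does not even imply that the EE of a cube is finite (Proposition~\ref{prop:counter}). In that range we give a further sufficient condition. It holds for a class of Hamiltonians of arbitrary positive degree which contains those of \cite{LSS22} (Proposition~\ref{prop:power}).

Behind these results is the non-asymptotic area bound
\begin{equation}\label{eq:areaintro}
 |\mathrm H_\gamma(T,\mu;\La)|\le C\,\Per(\La)\,\hn{a_{T,\mu}^{\delta/2}}^2,\qquad \gamma\ge1-1/d,
\end{equation}
where $C$ depends only on $d$, $\gamma$ and an upper bound $K<1$ for $a_{T,\mu}$.

The seminorm $\hn\cdot$ is familiar from the one-dimensional theory. Widom \cite{W82} proved his trace formula on the half-line for $\hn a<\infty$ and analytic $f$, and Peller \cite{P89} extended it to $f$ in the Besov class $B^2_{\infty,1}$. That class does not contain $\eta_\gamma$ for $\gamma<2$. For entropy functions in higher dimensions, the closest earlier work known to us is \cite{S19,LSS22} for smooth symbols and \cite{FLS} for symbols with finitely many singular points. Rough regions have been studied at zero temperature, where a logarithm appears; see \cite{KL} and the work of Fournais, Dam Larsen, Seiringer and Solovej described there.

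Section~\ref{sec:basic} collects preliminaries. Section~\ref{sec:pos} expresses the traces through a positive measure, a one-sided form of Koplienko's spectral shift function \cite{Ko,GPS}. Section~\ref{sec:det} contains the main new estimate, a bound for Wiener--Hopf determinants in the spirit of the Lebedev--Milin inequality. It replaces the Schatten quasi-norm bounds of \cite{LSS22}, which need many derivatives of the symbol. Section~\ref{sec:area} extends the resulting area bound to all sets of finite perimeter. Section~\ref{sec:analysis} proves the asymptotics for general sequences of symbols, and Section~\ref{sec:main} applies them to the Fermi gas.

We write $\lesssim$ and $\asymp$ for one- and two-sided bounds up to constants, and $\langle k\rangle=\sqrt{1+|k|^2}$. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. The letter $K$ denotes an upper bound for the symbols at hand. We abbreviate $\Delta u=u(\xi)-u(\xi')$.

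\section{Basic definitions and basic facts}\label{sec:basic}

\subsection{Conditions on the region}

Let $\Per(\La)$ be the De Giorgi perimeter \cite{AFP}. If it is finite, let $\partial^*\La$ be the reduced boundary, $\bn$ the outer normal and $\sigma$ the area measure. Then $\int\bn\,d\sigma=0$, and by \cite{Ga}
\begin{equation}\label{eq:cov}
 \sup_{s>0}\frac{|\La\triangle(\La+sx)|}s=\lim_{s\downarrow0}\frac{|\La\triangle(\La+sx)|}s=\int_{\partial^*\La}|x\cdot\bn|\,d\sigma .
\end{equation}
The right-hand side is a norm in $x$, bounded by $|x|\Per(\La)$. If $\Per(\La)=\infty$, the limit is infinite for all $x$ outside a proper subspace. We also need a version for several shifts, which is \cite[Theorem 1.1]{KR} applied to $X^c$.

\begin{prop}\label{prop:KR}
If $X$ has finite perimeter and $y_1,\dots,y_m\in\R^d$, then
\[
 \lim_{s\downarrow0}s^{-1}\big|\{x\in X: x+sy_i\notin X\text{ for some }i\}\big|=\int_{\partial^*X}\max(0,y_1\cdot\bn,\dots,y_m\cdot\bn)\,d\sigma .
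\]
\end{prop}

Let $N_s(E)$ be the set of all $x$ such that the ball $B(x,s)$ meets both $E$ and $E^c$ in positive measure.

\begin{defn}
A set $E$ is \emph{regular of size $R$}, with constant $c_0$, if it lies in a ball of radius $c_0R$ and $|N_s(E)|\le c_0sR^{d-1}$ for $0<s\le2R$.
\end{defn}

Bounded Lipschitz regions are regular. If $E$ is regular of size $R$, then $\Per(E)\lesssim R^{d-1}$, and $LE$ is regular of size $LR$ with the same constant.

\subsection{The $H^{1/2}$ seminorm}

For $u\in L^2$, Plancherel's theorem gives $\hn u^2=c_d\int|x||\check u(x)|^2dx$. Hence, for $u\in L^2\cap L^\infty$,
\begin{equation}\label{eq:comm}
 \|[\op(u),\chi_\La]\|_2^2=\int|\check u(x)|^2\,|\La\triangle(\La+x)|\,dx\lesssim\Per(\La)\hn u^2 .
\end{equation}
Similarly, for a unit vector $\bn$ and real $u\in L^2$,
\begin{equation}\label{eq:planch}
 \int_{\R^d}\int_\R\frac{|u(\xi+t\bn)-u(\xi)|^2}{t^2}\,dt\,d\xi=(2\pi)^{d+1}\int\check u(-x)\check u(x)\,|x\cdot\bn|\,dx .
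\end{equation}
So if $\Per(\La)<\infty$, then with constants depending on $\La$,
\begin{equation}\label{eq:dir}
 \int_{\partial^*\La}\int_{\R^d}\int_\R\frac{|u(\xi+t\bn)-u(\xi)|^2}{t^2}\,dt\,d\xi\,d\sigma\asymp\hn u^2 .
\end{equation}
This extends to bounded real $u$ such that $|\{|u|>\eps\}|<\infty$ for all $\eps>0$: apply it to $\operatorname{sgn}(u)(|u|-\eps)_+$ and use monotone convergence.

We write $u_j\conv u$ if $u_j\to u$ in measure, $\hn u<\infty$ and $\hn{u_j-u}\to0$.

\begin{lem}\label{lem:dct}
Let $u_j\conv u$, where the functions may take values in a Hilbert space. If $v_j\to v$ in measure and $|\Delta v_j|\le C|\Delta u_j|$, then $v_j\conv v$.
\end{lem}

\begin{proof}
Every subsequence has a further one along which $u_j$ and $v_j$ converge almost everywhere. There $|\Delta(v_j-v)|^2\le2C^2(|\Delta u_j|^2+|\Delta u|^2)$, and the majorants converge in $L^1(|\xi-\xi'|^{-d-1}d\xi\,d\xi')$. Apply the generalized dominated convergence theorem.
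\end{proof}

\subsection{The asymptotic coefficient}

For $\Per(\La)<\infty$, Widom's coefficient is
\begin{align*}
 \CB(a,\partial\La;f)&=\frac{(2\pi)^{1-d}}{8\pi^2}\int_{\partial^*\La}\int_{\R^d}\int_\R\frac{U(a(\xi),a(\xi+t\bn);f)}{t^2}\,dt\,d\xi\,d\sigma,\\
 U(u,v;f)&=\int_0^1\frac{f(su+(1-s)v)-sf(u)-(1-s)f(v)}{s(1-s)}\,ds .
\end{align*}
We have $U(u,v;f)=-\int f''(t)\,U(u,v;-(\cdot-t)_+)\,dt$, and the kernel in this formula is non-negative. Therefore
\[
 \CB(a,\partial\La;f)=-\int f''\,d\beta_a
\]
with a positive, absolutely continuous, possibly infinite measure $\beta_a$ on $[0,K]$.

Let $-f''(t)=t^{\delta-2}$ with $\delta>0$. Then $U(u,v;f)$ is symmetric and homogeneous of degree $\delta$, and $U(1,v;f)\asymp(1-v)^2$ for $0\le v\le1$. With \eqref{eq:dir} this gives
\begin{equation}\label{eq:U}
 U(u,v;f)\asymp(u^{\delta/2}-v^{\delta/2})^2,\qquad \int t^{\delta-2}\,d\beta_a\asymp\hn{a^{\delta/2}}^2 .
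\end{equation}

\subsection{The entropy function}

With $\delta$ from \eqref{eq:delta}, put $\omega_\gamma(t)=-t^{2-\delta}\eta_\gamma''(t)$. If $x=\frac12\ln\frac t{1-t}$, a computation gives
\[
 -\eta_\gamma''(t)=\frac{\gamma[t(1-t)]^{\gamma-2}}{[t^\gamma+(1-t)^\gamma]^2}\Big(1-\frac{\sinh^2((\gamma-1)x)}{(\gamma-1)\cosh^2x}\Big),
\]
where the last fraction is $0$ for $\gamma=1$. Thus $\omega_\gamma$ extends continuously to $[0,1)$. Its value at $0$ is $\gamma$ for $\gamma<2$, is $8$ for $\gamma=2$, and is $-\gamma/(\gamma-1)$ for $\gamma>2$. For $1<\gamma\le2$ we have $|\sinh((\gamma-1)x)|\le(\gamma-1)|\sinh x|$. Consequently
\begin{equation}\label{eq:omega}
 \omega_\gamma>0\ \text{ on }[0,1)\qquad\text{for all }\gamma\le2 .
\end{equation}

\section{The positivity of the entanglement entropy for $\gamma\le2$}\label{sec:pos}

Let $X$ be $\La$ or $\La^c$, and put $P=\chi_X$, $Q=1-P$, $A=\op(a)$ and $V=[A,P]$. The operator $V$ is Hilbert--Schmidt, because $a\in L^2$ and $|\La|<\infty$. We have
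\begin{equation}\label{eq:words}
 -D(a,X;t^n)=\sum PAP_1AP_2\cdots P_{n-1}AP,
\end{equation}
summed over all $P_i\in\{P,Q\}$ with at least one $P_i=Q$. Every term contains the factors $PAQ=-PV=-VQ$ and $QAP=QV=VP$. Hence $\|D(a,X;t^n)\|_1\le2^nK^{n-2}\|V\|_2^2$.

\begin{lem}\label{lem:nu}
There is a unique finite positive measure $\nu_{a,X}$ on $[0,K]$ such that
\begin{equation}\label{eq:nu}
 \tr D(a,X;f)=-\int f''\,d\nu_{a,X}
\end{equation}
for all polynomials $f$. With absolute constants,
\begin{equation}\label{eq:mass}
 \int t^{\delta-2}\,d\nu_{a,X}\asymp\|[A^{\delta/2},P]\|_2^2\qquad\text{for }\delta=2,3 .
\end{equation}
\end{lem}

\begin{proof}
Choose finite-rank projections $J_m$ that commute with $P$ and converge strongly to $1$, and let $A_m=J_mAJ_m$. Then $A_m\to A$ strongly and $[A_m,P]\to V$ in Hilbert--Schmidt norm. By \eqref{eq:words}, the trace in \eqref{eq:nu} is the limit of the corresponding traces for $A_m$.

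These are non-negative if $f$ is concave on $[0,K]$, by Jensen's inequality in an eigenbasis of $PA_mP$. (This is Berezin's argument \cite{Be}.) So $-f''\mapsto\tr D(a,X;f)$ is a positive functional on polynomials, and the Riesz representation theorem gives $\nu_{a,X}$. Note that the measures belonging to $A_m$ converge weakly to $\nu_{a,X}$.

For $n=2,3$, formula \eqref{eq:words} gives
\[
 2\int d\nu_{a,X}=\tfrac12\|V\|_2^2,\qquad 6\int t\,d\nu_{a,X}=2\|A^{1/2}VQ\|_2^2+\|A^{1/2}VP\|_2^2\asymp\|A^{1/2}V\|_2^2 .
\]
In the Fourier representation $V$ has the kernel $\pm(2\pi)^{-d}\Delta a\;\hat\chi_\La(\xi-\xi')$. Symmetrizing and using $(u+v)(u-v)^2\asymp(u^{3/2}-v^{3/2})^2$, we obtain
\begin{equation}\label{eq:Y}
 \|A^{1/2}V\|_2\asymp\|[A^{3/2},P]\|_2 . \qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:trace}
Let $K<1$ and $\gamma>0$. Then $D(a,X;\eta_\gamma)$ is the sum of a non-negative operator and a trace-class operator, and
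\begin{equation}\label{eq:trace}
 \tr D(a,X;\eta_\gamma)=\int\omega_\gamma(t)\,t^{\delta-2}\,d\nu_{a,X}(t)\in(-\infty,\infty] .
\end{equation}
In particular, the operator is of trace class exactly when the integral is finite.
\end{prop}

\begin{proof}
Summing the power series gives \eqref{eq:nu} for $f(t)=e^{ist}$. Expand $e^{isA}$ around $PAP+QAQ$ by using Duhamel's formula twice. The first-order term is off-diagonal, so $\|D(a,X;e^{is\,\cdot})\|_1\le\frac12s^2\|V\|_2^2$.

If $f'''\in L^p(0,K)$ for some $p>1$, then by the Hausdorff--Young inequality $f$ has an extension with $\int(1+s^2)|\hat f(s)|\,ds<\infty$. For such $f$ the operator $D(a,X;f)$ is therefore of trace class, and \eqref{eq:nu} holds.

Next let $f$ be continuous and operator concave on $[0,1]$. By \cite[Theorem V.4.6]{Bh}, on $[0,1)$ it is an affine function plus $\int f_s\,m(ds)$, where
\[
 f_s(t)=-\frac{(2t-1)^2}{1-s(2t-1)}
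\]
and $m$ is a finite positive measure on $[-1,1]$. Since $f$ is bounded, $m$ has no atom at $-1$. Each $f_s$ with $s>-1$ is smooth and operator concave on $[0,K]$, so $D(a,X;f_s)\ge0$ by Davis' inequality \cite{Da}. Tonelli's theorem shows that $D(a,X;f)\ge0$ and that \eqref{eq:nu} holds in $[0,\infty]$.

For $\gamma\le1$ the function $\eta_\gamma$ is operator concave \cite[Subsection 3.2]{LSS22}. For $\gamma\ge2$ we have $\eta_\gamma'''\in L^p(0,K)$ for some $p>1$. For $1<\gamma<2$ it is the sum of the operator concave function $t^\gamma/(1-\gamma)$ and a function with third derivative $O(t^{\gamma-2})$. These cases cover all $\gamma$.
\end{proof}

\begin{thm}\label{thm:pos}
Let $0<\gamma\le2$. For all $h$, $T$, $\mu$ and $\La$, both traces in the definition of $\mathrm H_\gamma(T,\mu;\La)$ are strictly positive, possibly infinite. In particular $\mathrm H_\gamma(T,\mu;\La)>0$.
\end{thm}

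\begin{proof}
By \eqref{eq:omega}, \eqref{eq:trace} and \eqref{eq:mass}, each trace is at least a positive multiple of $\|[A^{3/2},P]\|_2^2$. This is non-zero by \eqref{eq:comm}, because $|\La\triangle(\La+x)|>0$ for $x\ne0$.
\end{proof}

\section{Determinant bounds}\label{sec:det}

In this section $P=\chi_E$ with $|E|<\infty$, and functions of $\xi$ are identified with Fourier multipliers. For real $u\in L^1\cap L^\infty$ let
\[
 F_E(u)=\ln\det(Pe^uP)-\tr PuP,
\]
where the Fredholm determinant is taken on $L^2(E)$.

\subsection{Reduction to determinants}

Writing entropies as integrals of logarithms is a standard device; see e.g.\ \cite{CH}. For $\lambda>0$ put
\[
 G_\lambda(E)=\int(t+\lambda)^{-2}\,d(\nu_{a,E}+\nu_{a,E^c})(t),\qquad b_\lambda=\ln(1+a/\lambda).
\]
For $0<\delta<2$ and $0\le t\le\tau$ we have $t^{\delta-2}\lesssim\int_0^\tau\lambda^{\delta-1}(t+\lambda)^{-2}d\lambda$. Hence, for $X=E$ or $E^c$,
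\begin{equation}\label{eq:tail}
 \int_{[0,\tau]}t^{\delta-2}\,d\nu_{a,X}\lesssim\int_0^\tau\lambda^{\delta-1}G_\lambda(E)\,d\lambda .
\end{equation}

\begin{lem}\label{lem:G}
We have $G_\lambda(E)=F_E(b_\lambda)+F_E(-b_\lambda)$. If $E_1\triangle\cdots\triangle E_J\to E$ in $L^1$ as $J\to\infty$, then $G_\lambda(E)\le\sum_iG_\lambda(E_i)$.
\end{lem}

\begin{proof}
Let $M=e^{b_\lambda}=1+A/\lambda$, with blocks $M_{ij}$ relative to $L^2(E)\oplus L^2(E^c)$, and let $C=M_{22}^{-1/2}M_{21}M_{11}^{-1/2}$. Replace $A$ by the compression $A_m$ from Lemma~\ref{lem:nu}. For the compression,
\begin{equation}\label{eq:finite}
 G_\lambda(E)=\ln\det M_{11}+\ln\det M_{22}-\ln\det M=-\ln\det(1-C^*C).
\end{equation}
As $m\to\infty$, the measures converge weakly and $C$ converges in Hilbert--Schmidt norm. So $G_\lambda(E)=-\ln\det(1-C^*C)$ for $A$ itself. Schur's formula $(PM^{-1}P)^{-1}=M_{11}^{1/2}(1-C^*C)M_{11}^{1/2}$ now gives the first claim. It also follows that $G_\lambda$ is continuous under $L^1$ convergence of sets, since $P(M^{\pm1}-1)P$ then converges in trace norm.

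For two sets $E,E'$ choose $J_m$ commuting with both indicators. The middle expression in \eqref{eq:finite} vanishes on the empty set and is invariant under complements. It is submodular by the Hadamard--Fischer--Koteljanskii inequality \cite[Section 7.8]{HJ}. Thus
\[
 G_\lambda(E\triangle E')\le G_\lambda(E\cap E'^c)+G_\lambda(E\cup E'^c)\le G_\lambda(E)+G_\lambda(E').
\]
Let $m\to\infty$, iterate, and use continuity.
\end{proof}

\subsection{Slowly varying weights}

Let $\Pi=\Pi_u=e^{u/2}P(Pe^uP)^{-1}Pe^{u/2}$ be the orthogonal projection onto $e^{u/2}L^2(E)$. Then $\Pi^\perp=1-\Pi$ projects onto $e^{-u/2}L^2(E^c)$. With $e_\xi(x)=\chi_E(x)e^{ix\cdot\xi}$, define
\[
 \zeta_u(\xi)=(2\pi)^{-d}\big(e^{u(\xi)}\langle e_\xi,(Pe^uP)^{-1}e_\xi\rangle-|E|\big).
\]
This is the diagonal of $\Pi-P$ in the Fourier representation, and $u\mapsto\zeta_u$ is a smooth map on $L^\infty$. For real $c,v\in L^1\cap L^\infty$, differentiation at $s=0$ gives
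\begin{equation}\label{eq:deriv}
 \frac d{ds}F_E(u+sc)=\int c\,\zeta_u\,d\xi,\qquad \frac d{ds}\int v\,\zeta_{u+sc}\,d\xi=\tr(\Pi v\Pi^\perp c\Pi).
\end{equation}
In particular $F_E$ is convex.

Translating $u$ translates $\zeta_u$, because $P$ commutes with $e^{ik\cdot x}$. Suppose that $u$ has bounded first and second derivatives, that $\nabla u\in L^1$, and that $v\in W^{1,1}\cap L^\infty$. Differentiating in the translation parameter gives $\int(\partial_iv)\zeta_u=-\tr(\Pi v\Pi^\perp(\partial_iu)\Pi)$. Hence
\begin{equation}\label{eq:loop}
 \Big|\int(\partial_iv)\,\zeta_u\,d\xi\Big|\le\|[v,\Pi]\|_2\,\|[\partial_iu,\Pi]\|_2 .
\end{equation}
The identity just used is a loop equation, as in Johansson's proof of Szeg\H o's theorem \cite{Jo}.

We call $u$ \emph{$\ell$-tame}, with constant $J$, if
\[
 |\nabla u|\le J\ell,\qquad|\nabla^2u|\le J\ell^2,\qquad|u(\xi+k)-u(\xi)|\le J\ln(2+\ell|k|).
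\]
Put $\|c\|_{(\ell)}^2=\|c\|_{L^2}^2+\ell^{-2}\|\nabla c\|_{L^2}^2$.

\begin{lem}\label{lem:tame}
Let $E$ be regular of size $R$, let $\ell\le R$, and let $u$ be $\ell$-tame. Then, for real $c\in H^1\cap L^\infty$,
\[
 \|\zeta_u\|_{L^\infty}\lesssim\ell R^{d-1},\qquad\|[c,\Pi_u]\|_2^2\lesssim\ell R^{d-1}\|c\|_{(\ell)}^2 .
\]
The constants depend only on $d$, $c_0$ and $J$.
\end{lem}

\begin{proof}
Write $w=\ell R^{d-1}$. Let $\theta_+$ and $\theta_-$ be the convolutions of the indicators of $E\cup N_\ell(E)$ and $E\setminus N_\ell(E)$ with a standard mollifier supported in $B(0,\ell)$. Almost everywhere, $\theta_+=1$ on $E$ and $\theta_-=0$ on $E^c$. Outside $N_{2\ell}(E)$ both functions equal $\chi_E$ and their derivatives vanish. Therefore
\begin{equation}\label{eq:theta}
 \int|\theta_\pm-\chi_E|\,dx\lesssim w,\qquad\int|\hat\theta_\pm(k)|^2\ell^2|k|^2(1+\ell|k|)^{2J}dk\lesssim w .
\end{equation}
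The operators $S_\pm=e^{\pm u/2}\theta_\pm e^{\mp u/2}$ satisfy $S_+\Pi=\Pi$ and $S_-\Pi^\perp=0$. It follows that $\Pi\le S_+S_+^*$ and $\Pi^\perp\le(1-S_-)(1-S_-)^*$, that is,
\[
 S_-+S_-^*-S_-S_-^*\le\Pi\le S_+S_+^* .
\]
Multiply from both sides by an arbitrary real function of $\xi$ in $L^2\cap L^\infty$ and take traces. This gives the same inequalities for the diagonals in the Fourier representation. The diagonal of $S_-$ is $(2\pi)^{-d}\int\theta_-$, and that of $S_\pm S_\pm^*$ is
\[
 (2\pi)^{-2d}\int|\hat\theta_\pm(k)|^2e^{\pm(u(\xi)-u(\xi-k))}\,dk=(2\pi)^{-d}\int\theta_\pm^2\,dx+O(w).
\]
Here we used that $|\hat\theta_\pm|^2$ is even, that the even part in $k$ of the exponential is $1+O(\ell^2|k|^2(1+\ell|k|)^J)$, and \eqref{eq:theta}. The bound on $\zeta_u$ follows.

Next, $\Pi-P=(S_+-P)\Pi+(S_--P)\Pi^\perp$. The Fourier kernel of $S_\pm-\theta_\pm$ is bounded by a constant times $|\hat\theta_\pm(k)|\,\ell|k|(1+\ell|k|)^J$, where $k=\xi-\xi'$. By \eqref{eq:theta},
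\[
 \|c(\Pi-P)\|_2^2\lesssim\sum_\pm\big(\|c(S_\pm-\theta_\pm)\|_2^2+\|c(\theta_\pm-\chi_E)\|_2^2\big)\lesssim w\|c\|_{L^2}^2 .
\]
Finally, \eqref{eq:comm} gives $\|[c,P]\|_2^2\lesssim R^{d-1}\hn c^2\lesssim w\|c\|_{(\ell)}^2$.
\end{proof}

\subsection{The main inequality}

Fix $N>d+2$. Let $\varphi(k)=c_N\langle k\rangle^{-N}$ have integral $1$, and put $\varphi_\ell(k)=\ell^d\varphi(\ell k)$.

\begin{thm}\label{thm:det}
Let $E$ be regular of size $R$, let $0<\eps\le1$, and let $b\in L^1\cap L^\infty$ be real. Then
\[
 F_E(b)\lesssim R^d\int\big[\ln(\varphi_R*e^b)-b\big]d\xi+R^{d-1}\iint\frac{\cosh(\eps\Delta b)-1}{|\xi-\xi'|^{d+1}}\,d\xi\,d\xi' .
\]
The constant depends only on $d$, $c_0$, $N$ and $\eps$.
\end{thm}

The full exponential of $b$ enters at the single scale $R$. All other scales see only the exponent $\eps$, which may be small. This is what allows us to reach the endpoint $\gamma=1-1/d$.

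\begin{proof}
Define
\[
 u_\ell=\eps^{-1}\ln(\varphi_\ell*e^{\eps b}),\quad g_\ell=u_\ell-\varphi_\ell*b,\qquad u^*=\ln(\varphi_R*e^b),\quad g^*=u^*-\varphi_R*b .
\]
These functions lie in $L^1\cap L^\infty$. By Jensen's inequality, $g_\ell\ge0$ and $g_R\le g^*$. We have $|\nabla\varphi|+|\nabla^2\varphi|\lesssim\varphi$ and $\varphi(k+k')\lesssim\langle k'\rangle^N\varphi(k)$. So $u_\ell$ is $\ell$-tame and $u^*$ is $R$-tame, with constants independent of $b$, $\ell$ and $R$.

\emph{Step 1: the scale $R$.} The operators $Pe^{b(\cdot-k)}P$ are unitarily equivalent for all $k$, and $\ln\det$ is concave. Averaging over $k$ gives $\ln\det(Pe^bP)\le\ln\det(Pe^{u^*}P)$, that is,
\[
 F_E(b)\le F_E(u^*)+(2\pi)^{-d}|E|\int g^* .
\]
By convexity and Lemma~\ref{lem:tame},
\[
 F_E(u^*)-F_E(u_R)\le\int(g^*-g_R)\zeta_{u^*}\lesssim R^d\int g^* .
\]
Since $\int g^*=\int(u^*-b)$, it remains to bound $F_E(u_R)$ by the second term of the claim.

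\emph{Step 2: two estimates at scale $\ell$.} Put
\[
 \Psi(k)=\int\big[\cosh\big(\eps(b(\xi-k)-b(\xi))\big)-1\big]d\xi,\qquad \Psi_\ell=\int(1+\ell|k|)\varphi_\ell(k)\Psi(k)\,dk .
\]
With $s=\eps(b(\xi-k)-b(\xi))$, the bound $\ln x\le x-1$ gives $\eps g_\ell(\xi)\le\int\varphi_\ell(k)(e^s-1-s)\,dk$. Integrate over $\xi$ and use that $\varphi$ is even and $\varphi_{\ell/2}\asymp\varphi_\ell$. This yields
\begin{equation}\label{eq:g}
 \int(g_\ell+g_{\ell/2})\,d\xi\lesssim\Psi_\ell .
\end{equation}

Let $m=\varphi_\ell*e^{\eps b}$, fix $\xi$, and put $y(k)=e^{\eps b(\xi-k)}/m(\xi)$. Then $\int\varphi_\ell y=1$ and $-\int\varphi_\ell\ln y=\eps g_\ell(\xi)$. For a derivative $\partial^\kappa$ of order $1$ or $2$, Pinsker's inequality gives
\[
 \Big|\frac{\partial^\kappa m(\xi)}{m(\xi)}\Big|=\Big|\int(\partial^\kappa\varphi_\ell)(y-1)\,dk\Big|\lesssim\ell^{|\kappa|}\int\varphi_\ell|y-1|\,dk\lesssim\ell^{|\kappa|}\min\{1,g_\ell(\xi)^{1/2}\}.
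\]
Hence
\begin{equation}\label{eq:du}
 \ell^{-2}\|\partial_iu_\ell\|_{(\ell)}^2\lesssim\int g_\ell\,d\xi\lesssim\Psi_\ell .
\end{equation}

\emph{Step 3: halving the scale.} Since $s\,\partial_s\varphi_s=\operatorname{div}(k\varphi_s)$, we have
\[
 u_\ell-u_{\ell/2}=g_\ell-g_{\ell/2}+\operatorname{div}v,\qquad v=b*\int_{\ell/2}^\ell k\varphi_s(k)\,\frac{ds}s .
\]
The kernel defining $v$ is $O(|k|\varphi_\ell)$ and its derivatives are $O(\varphi_\ell)$. All of these have integral zero. Thus
\[
 \ell|v(\xi)|+|\nabla v(\xi)|\lesssim\int(1+\ell|k|)\varphi_\ell(k)\,|b(\xi-k)-b(\xi)|\,dk,
\]
and the Cauchy--Schwarz inequality gives $\ell^2\|v_i\|_{(\ell)}^2\lesssim\Psi_\ell$. Now use convexity, \eqref{eq:loop}, Lemma~\ref{lem:tame}, \eqref{eq:g} and \eqref{eq:du}. For $\ell\le R$ we obtain
\begin{align*}
 F_E(u_\ell)-F_E(u_{\ell/2})&\le\int(u_\ell-u_{\ell/2})\zeta_{u_\ell}\,d\xi\\
 &\lesssim\ell R^{d-1}\Big(\int(g_\ell+g_{\ell/2})\,d\xi+\sum_i\|v_i\|_{(\ell)}\|\partial_iu_\ell\|_{(\ell)}\Big)\lesssim R^{d-1}\ell\,\Psi_\ell .
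\end{align*}

\emph{Step 4: summation.} As $\ell\to0$, the function $u_\ell$ tends to $0$ uniformly and stays bounded in $L^1$. So $F_E(u_\ell)\le(2\pi)^{-d}|E|\int(e^{u_\ell}-1-u_\ell)\to0$. Sum Step 3 over $\ell=2^{-j}R$, $j\ge0$. Because $N>d+2$, we have $\sum_\ell\ell^{d+1}(1+\ell|k|)^{1-N}\lesssim|k|^{-d-1}$. Hence $F_E(u_R)\lesssim R^{d-1}\int\Psi(k)|k|^{-d-1}dk$.
\end{proof}

\subsection{Integration over $\lambda$}

Let $0<\delta<2$. From now on we choose
\[
 q=\max\Big\{\frac2\delta,\ \min\Big\{\frac4\delta,\frac{2d}{d-1}\Big\}\Big\},\qquad N=d+(d+2)q .
\]
Then $q>2$ and $1\le q\delta/2\le2$. Moreover, $q\le2d/(d-1)$ precisely when $\delta\ge1-1/d$. Define
\begin{align*}
 \Omega(\Phi;R)&=R\int\Big(\int\varphi_R(k)\,|\Phi(\xi-k)-\Phi(\xi)|^q\,dk\Big)^{2/q}d\xi,\\
 I_\tau(\Phi)&=\iint\frac{\min\{|\Delta\Phi|^2,(K\tau)^{\delta/2}\}}{|\xi-\xi'|^{d+1}}\,d\xi\,d\xi' .
\end{align*}

\begin{prop}\label{prop:reg}
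Let $E$ be regular of size $R$, let $\Phi=a^{\delta/2}$ and $0<\tau\le K$. Then
\[
 \int_0^\tau\lambda^{\delta-1}G_\lambda(E)\,d\lambda\lesssim R^{d-1}\big(\Omega(\Phi;R)+I_\tau(\Phi)\big),
\]
with a constant depending only on $d$, $\delta$ and $c_0$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:det} to $\pm b_\lambda$ with $\eps=\delta/2$, and add the results. The second terms contribute $I_\tau$, because for $x,y\in[0,K]$
\[
 \int_0^\tau\lambda^{\delta-1}\Big[\cosh\Big(\frac\delta2\ln\frac{x+\lambda}{y+\lambda}\Big)-1\Big]d\lambda\lesssim\min\{(x^{\delta/2}-y^{\delta/2})^2,(K\tau)^{\delta/2}\}.
\]
The second of these bounds holds since the bracket is at most $(2K/\lambda)^{\delta/2}$. For the first, extend the integral to $(0,\infty)$ and scale to $x=1\ge y$. If $y\ge1/2$, the bracket is $O((1-y)^2(1+\lambda)^{-2})$. If $y<1/2$, the integral is bounded by its finite value at $y=0$.

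For the first terms, fix $\xi$. Write $x=a(\xi-k)$ and $y=a(\xi)$, and let $\E$ denote integration against $\varphi_R(k)\,dk$. By the inequality of arithmetic and geometric means, the two integrands add up to
\[
 \ln\Big(\E\frac{x+\lambda}{y+\lambda}\;\E\frac{y+\lambda}{x+\lambda}\Big)\le2\ln(1+\E Z),\qquad Z=\frac{(x-y)^2}{(x+\lambda)(y+\lambda)} .
\]
Put $W=|x^{\delta/2}-y^{\delta/2}|$. Where $y/2\le x\le2y$, we have $\int_0^\infty\lambda^{\delta-1}Z\,d\lambda\lesssim W^2$. Elsewhere $m=\max(x,y)\asymp W^{2/\delta}$, so
\[
 Z\le\min\{m/\lambda,m^2/\lambda^2\}\le(m/\lambda)^{q\delta/2}\lesssim W^q\lambda^{-q\delta/2}.
\]
We use $\ln(1+s+s')\le s+\ln(1+s')$. Since $q>2$, we also have $\int_0^\infty\lambda^{\delta-1}\ln(1+s\lambda^{-q\delta/2})\,d\lambda=Cs^{2/q}$ with finite $C$. Therefore
\[
 \int_0^\infty\lambda^{\delta-1}\ln(1+\E Z)\,d\lambda\lesssim\E W^2+(\E W^q)^{2/q}\le2(\E W^q)^{2/q}.
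\]
Integration over $\xi$ completes the proof.
\end{proof}

\begin{lem}\label{lem:sob}
If $1-1/d\le\delta<2$, then $\Omega(\Phi;R)\lesssim\hn\Phi^2$. If moreover $\Phi_j\conv\Phi$ and $R_j\to\infty$, then $\Omega(\Phi_j;R_j)\to0$.
\end{lem}

\begin{proof}
Let $B=B(\xi,r)$. As $q\le2d/(d-1)$, the fractional Sobolev--Poincar\'e inequality (see \cite[Section 6]{DPV}) gives
\[
 \Big(\frac1{|B|}\int_B|\Phi-\Phi(\xi)|^q\Big)^{2/q}\lesssim r^{1-d}\iint_{B\times B}\frac{|\Phi(\xi')-\Phi(\xi'')|^2}{|\xi'-\xi''|^{d+1}}+\frac1{|B|}\int_B|\Phi-\Phi(\xi)|^2 .
\]
The integral of the right-hand side over $\xi$ is at most $Cr\iint_{|\xi-\xi'|<2r}|\Delta\Phi|^2|\xi-\xi'|^{-d-1}$. We have $\varphi_R\lesssim\sum_{i\ge0}2^{-iq}\chi_{B_i}/|B_i|$ with $B_i=B(0,2^i/R)$. Since $s\mapsto s^{2/q}$ is subadditive, summation over $i$ yields
\[
 \Omega(\Phi;R)\lesssim\iint\frac{|\Delta\Phi|^2}{|\xi-\xi'|^{d+1}}\,\frac{d\xi\,d\xi'}{1+R|\xi-\xi'|} .
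\]
Both claims follow, the second by dominated convergence and because $\Omega^{1/2}$ is a seminorm.
\end{proof}

\section{The area bound for sets of finite perimeter}\label{sec:area}

We now assemble an arbitrary set of finite perimeter from regular ones. The density estimate in the proof is the classical one for quasi-minimizers of perimeter; cf.\ \cite{DS}. An atomic decomposition of $BV$, with a different notion of atom, is given in \cite{SSS}.

\begin{lem}\label{lem:atoms}
If $\Per(\La)<\infty$, there are regular sets $E_i$ of sizes $R_i$ such that $E_1\triangle\cdots\triangle E_J\to\La$ in $L^1$ and $\sum_iR_i^{d-1}\lesssim\Per(\La)$. All constants depend only on $d$.
\end{lem}

\begin{proof}
For $d=1$ the set $\La$ is a finite union of intervals, and the claim is clear. Let $d\ge2$.

\emph{Lattice sets.} Let $S$ be a non-empty finite union of unit lattice cubes, and let $c_1=3^{-d}/2$. A \emph{box} is a cube of odd side $n$ made of lattice cubes. Call a box $B$ \emph{profitable} if passing from $S$ to $S\setminus B$ or to $S\cup B$ lowers the perimeter by at least $(c_1n)^{d-1}$.

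Suppose that no box of side less than the odd number $n_0$ is profitable. Let $Y$ be $S$ or $S^c$, let $B$ have side $n<n_0$, and let $e$ be the area of the part of $\partial B$ that has $Y$ on both sides. Then
\begin{equation}\label{eq:profit}
 \Per(Y\cap B)-2e=\Per(Y)-\Per(Y\setminus B)<(c_1n)^{d-1}.
\end{equation}
This has two consequences.

First, $e\le2dn^{d-1}$, so $\partial S$ has area $O(n^{d-1})$ in the closed box $B$. By covering, $\partial S$ has area $O(n_0^{d-1})$ in any cube of side $O(n_0)$. This is trivially true if $n_0=1$.

Second, let $v_n$ be the volume of $Y$ in the box of side $n$ centred at a given lattice cube of $Y$. Then $e\le v_{n+2}-v_n$, and $\Per(Y\cap B)\ge2v_n^{1-1/d}$ by the isoperimetric inequality. So \eqref{eq:profit} gives $v_{n+2}\ge v_n+v_n^{1-1/d}-\frac12(c_1n)^{d-1}$. Since $v_1=1$ and $(n+2)^d\le n^d+3^dn^{d-1}$, induction yields
\begin{equation}\label{eq:dens}
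 v_n\ge(c_1n)^d\qquad\text{for }n\le n_0 .
\end{equation}

As $S$ is bounded, \eqref{eq:dens} shows that profitable boxes exist. Take one, $B$, of minimal side $n_0$, and perform the profitable change. The new set is $S\triangle E$, where $E$ is $B\cap S$ or $B\setminus S$.

We claim that $E$ is regular of size $n_0$. Let $s\le2n_0$ and $x\in N_s(S)$. Both $S$ and $S^c$ fill a fixed fraction of $B(x,Cs)$. This is obvious for $s\le1$ and follows from \eqref{eq:dens} for $s>1$. Thus
\[
 \int_{|y|<Cs}|\chi_S(x+y)-\chi_S(x)|\,dy\gtrsim s^d .
\]
Integrate this over the points $x\in N_s(S)$ within distance $2n_0$ of $B$. By the first consequence, the left-hand side gives $O(s^{d+1}n_0^{d-1})$. So these points have measure $O(sn_0^{d-1})$. Together with $N_s(B)$ they cover $N_s(E)$, which proves the claim.

Repeat the procedure. The perimeter is an integer and decreases at each step, so we reach the empty set. The sizes $n_i$ of the sets used satisfy $\sum(c_1n_i)^{d-1}\le\Per(S)$.

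\emph{General sets.} Let $S_m$ be the union of the cubes of the lattice of mesh $1/m$ in which $\La$ has density greater than $1/2$. Then $S_m\to\La$ in $L^1$. Also $\Per(S_m)\lesssim\Per(\La)$, by the relative isoperimetric inequality in pairs of adjacent cubes. Decompose $S_m$ as above into sets $E_i^m$, ordered by decreasing size $R_i^m$. Then $R_i^m\le Ci^{-1/(d-1)}$, and so $\sum_{i>J}|E_i^m|\le CJ^{-1/(d-1)}$ uniformly in $m$.

By compactness in $BV$ and a diagonal argument, we may assume that $R_i^m\to R_i$ and $E_i^m\to E_i$ in $L^1_{\rm loc}$ for every $i$. We have $N_s(E_i)\subset\liminf_mN_s(E_i^m)$. By Fatou's lemma, each $E_i$ is null or regular of size $R_i$, and $\sum R_i^{d-1}\lesssim\Per(\La)$. Finally $|\La\triangle E_1\triangle\cdots\triangle E_J|\le CJ^{-1/(d-1)}$. Discarding the null sets completes the proof.
\end{proof}

Combining \eqref{eq:tail}, Lemma~\ref{lem:G} and Proposition~\ref{prop:reg}, we get for $0<\delta<2$, $L>0$ and $X=\La$ or $\La^c$
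\begin{equation}\label{eq:key}
 L^{1-d}\int_{[0,\tau]}t^{\delta-2}\,d\nu_{a,LX}\lesssim\sum_iR_i^{d-1}\big(\Omega(a^{\delta/2};LR_i)+I_\tau(a^{\delta/2})\big).
\end{equation}
If $\La$ is itself regular, one term suffices.

\begin{thm}\label{thm:area}
Let $\gamma\ge1-1/d$ and $\delta=\delta_\gamma$. For every symbol $a$, and for $X=\La$ or $\La^c$,
\[
 \int t^{\delta-2}\,d\nu_{a,X}\le C_{d,\delta}\Per(\La)\,\hn{a^{\delta/2}}^2 .
\]
Consequently \eqref{eq:areaintro} holds.
\end{thm}

\begin{proof}
For $\delta<2$ use \eqref{eq:key} with $L=1$ and $\tau=K$, together with Lemma~\ref{lem:sob}. For $\delta=2,3$ use \eqref{eq:mass} and \eqref{eq:comm}. The last statement follows from \eqref{eq:trace}.
\end{proof}

\section{High-temperature analysis}\label{sec:analysis}

Throughout this section $X$ is $\La$ or $\La^c$, and $\delta\in(0,2]\cup\{3\}$.

\begin{thm}\label{thm:limit}
Let $\Per(\La)<\infty$ and $L_j\to\infty$. Let $a_j,a\le K$ be symbols with $a_j^{\delta/2}\conv a^{\delta/2}$. If $\delta<1-1/d$, assume in addition that $\La$ is regular and $\Omega(a_j^{\delta/2};L_j)\to0$. Put $\nu_j=L_j^{1-d}\nu_{a_j,L_jX}$. Then $t^{\delta-2}\nu_j\to t^{\delta-2}\beta_a$ weakly, as finite measures on $[0,K]$.
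\end{thm}

\begin{proof}
For $\delta=2,3$ it suffices to prove convergence of the moments, that is,
\begin{equation}\label{eq:mom}
 L_j^{1-d}\tr D(a_j,L_jX;t^n)\to\CB(a,\partial\La;t^n)\qquad\text{for all integers }n\ge\delta .
\end{equation}

\emph{Step 1: $a_j=a$, and $\check a$ has compact support.} This is the classical computation of Kac \cite{Kac} and Widom \cite{W60}. By \eqref{eq:words},
\[
 -\tr D(a,LX;t^n)=\int\check a(-y_1)\check a(y_1-y_2)\cdots\check a(y_{n-1})\,\big|\{x\in LX:x+y_i\notin LX\text{ for some }i\}\big|\,dy .
\]
After division by $L^{d-1}$, the volume is at most $\Per(\La)\sum|y_i|$, and its limit is given by Proposition~\ref{prop:KR}.

The product of the kernels is symmetric in the increments $y_i-y_{i-1}$, where $y_0=0$ and $1\le i\le n-1$. Kac's identity states that $\max(0,y_1\cdot\bn,\dots,y_{n-1}\cdot\bn)$ and $\sum_ii^{-1}(y_i\cdot\bn)_+$ have the same average over the permutations of these increments. Using also $\int\bn\,d\sigma=0$, we find that $-L^{1-d}\tr D(a,LX;t^n)$ tends to
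\[
 \sum_{i=1}^{n-1}\frac1{2i}\int_{\partial^*\La}\int(a^i)^\vee(-y)\,(a^{n-i})^\vee(y)\,|y\cdot\bn|\,dy\,d\sigma .
\]
This equals $-\CB(a,\partial\La;t^n)$, by the polarized form of \eqref{eq:planch} and the identity
\begin{equation}\label{eq:Upoly}
 U(u,v;t^n)=-\sum_{i=1}^{n-1}\frac1i(u^i-v^i)(u^{n-i}-v^{n-i}).
\end{equation}

\emph{Step 2: $\delta=2$.} We first show that for any two symbols $a,a'\le K$,
\begin{equation}\label{eq:cont}
 |\tr D(a,X;t^n)-\tr D(a',X;t^n)|\le C_{d,n,K}\Per(\La)\big(\hn a+\hn{a'}\big)\big(\hn{a-a'}+\hn{a'(a-a')}\big).
\end{equation}
By \eqref{eq:words}, the first trace is a sum of terms $\pm\tr(VW_1VW_2)$, where $W_1,W_2$ are products of $A$, $P$ and $Q$. Let $A'=\op(a')$, $V'=[A',P]$ and $B=A-A'$. Replacing both factors $V$ by $V'$ costs $O(\|[B,P]\|_2(\|V\|_2+\|V'\|_2))$.

Now replace the remaining factors $A$ by $A'$, one at a time. Each error term contains one factor $B$. Move it cyclically to the right until it meets a factor $V'$. It commutes with $A$ and $A'$, and each passage through $P$ or $Q$ costs $O(\|[B,P]\|_2\|V'\|_2)$. Finally $BV'=[BA',P]-[B,P]A'$. So \eqref{eq:cont} follows from \eqref{eq:comm}.

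Let $\phi\ge0$ have integral $1$ and compactly supported Fourier transform, and put $a^\eps=a*(\eps^{-d}\phi(\cdot/\eps))$. Step 1 applies to $a^\eps$, and $a^\eps\conv a$ as $\eps\to0$. Apply \eqref{eq:cont} to the symbols $a_j$, $a^\eps$ and the set $L_jX$, and divide by $L_j^{d-1}$. By Lemma~\ref{lem:dct}, the right-hand side tends to $0$ when first $j\to\infty$ and then $\eps\to0$. The same lemma, with \eqref{eq:Upoly} and \eqref{eq:dir}, gives $\CB(a^\eps,\partial\La;t^n)\to\CB(a,\partial\La;t^n)$. This proves \eqref{eq:mom}.

\emph{Step 3: $\delta=3$.} Let $n\ge3$. Read cyclically, each term of \eqref{eq:words} contains a factor $PAQ$, a factor $QAP$, and at least one further $A$ between them. So its trace has the form $\pm\tr(Y^*W_1YW_2)$, where $Y=A^{1/2}V$ and $W_1,W_2$ are products of $A^{1/2}$, $P$ and $Q$.

For $0<\eps\le1/4$ let a tilde denote the replacement of $a$ by $(a-\eps)_+$. Then $\|A^{1/2}-\tilde A^{1/2}\|\le\eps^{1/2}$. By \eqref{eq:Y} and \eqref{eq:comm}, $\|Y\|_2+\|\tilde Y\|_2\lesssim\Per(\La)^{1/2}\hn{a^{3/2}}$. With $x=a(\xi)$ and $y=a(\xi')$, the Fourier kernel of $Y-\tilde Y$ is that of $\pm\chi_\La$ multiplied by
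\[
 x^{1/2}\big(\min(x,\eps)-\min(y,\eps)\big)+(x^{1/2}-\tilde x^{1/2})(\tilde x-\tilde y).
\]
Let $\tau=\eps^{1/2}$ and $m=\max(x,y)$, and note that $m^{1/2}|x-y|\le|x^{3/2}-y^{3/2}|$. If $m\le\tau$, each of the two terms is at most $|x^{3/2}-y^{3/2}|$ in modulus. If $m>\tau$, each is at most $2\eps^{1/4}|x^{3/2}-y^{3/2}|$; for the first term, observe that it vanishes unless $|x-y|\ge m/2$. Therefore
\[
 |\tr D(a,X;t^n)-\tr D(\tilde a,X;t^n)|\lesssim\Per(\La)\,\hn{a^{3/2}}\big(\hn{\min(a,\tau)^{3/2}}+\eps^{1/4}\hn{a^{3/2}}\big).
\]
Apply this to $a_j$ and $L_jX$, and divide by $L_j^{d-1}$. The right-hand side tends to $0$ when first $j\to\infty$ and then $\eps\to0$, by Lemma~\ref{lem:dct} and dominated convergence.

As $\tilde a$ is a Lipschitz function of $a^{3/2}$, we have $\tilde a_j\conv\tilde a$. So Step 2 applies to $\tilde a_j$. Finally, $|U(\tilde x,\tilde y;t^n)|\lesssim(x^{3/2}-y^{3/2})^2$, so $\CB(\tilde a,\partial\La;t^n)\to\CB(a,\partial\La;t^n)$ as $\eps\to0$. This proves \eqref{eq:mom}.

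\emph{Step 4: $\delta<2$.} Now $a$ is a Lipschitz function of $\Phi=a^{\delta/2}$. So $a_j\conv a$, and $\nu_j\to\beta_a$ weakly by Step 2. The measure $t^{\delta-2}\beta_a$ is finite by \eqref{eq:U} and has no atom at $0$. It therefore remains to show that
\[
 \lim_{\tau\downarrow0}\ \limsup_{j\to\infty}\int_{[0,\tau]}t^{\delta-2}\,d\nu_j=0 .
\]
We use \eqref{eq:key}, with $\Phi_j=a_j^{\delta/2}$. If $\delta\ge1-1/d$, then $\sum_iR_i^{d-1}\Omega(\Phi_j;L_jR_i)\to0$ by Lemma~\ref{lem:sob} and dominated convergence in $i$. If $\delta<1-1/d$, the sum has one term. It tends to zero by assumption, since $\varphi_{L_jR_1}\asymp\varphi_{L_j}$. Finally $I_\tau(\Phi_j)\le2\hn{\Phi_j-\Phi}^2+2I_\tau(\Phi)$, and $I_\tau(\Phi)\to0$ as $\tau\to0$.
\end{proof}

The corresponding lower bound needs no regularity at all.

\begin{lem}\label{lem:lower}
Let $a\ne0$ be a symbol, and let $\omega$ be continuous and strictly positive on $[0,K]$. Then
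\[
 \liminf_{L\to\infty}L^{1-d}\int\omega(t)\,t^{\delta-2}\,d\nu_{a,LX}
\]
is at least $\int\omega\,t^{\delta-2}d\beta_a$ if $\Per(\La)<\infty$, and is infinite if $\Per(\La)=\infty$.
\end{lem}

\begin{proof}
Let $\delta'=\max(\delta,2)$. If $\Per(\La)$ or $\hn{a^{\delta'/2}}$ is infinite, the lower limit is infinite by \eqref{eq:mass}, \eqref{eq:comm}, \eqref{eq:cov} and Fatou's lemma. Otherwise apply Theorem~\ref{thm:limit} with the exponent $\delta'$, and use that $\omega\,t^{\delta-\delta'}$ is non-negative and lower semicontinuous.
\end{proof}

For $\delta=\delta_\gamma$, the function $a_{T,\mu}^{\delta/2}$ is a bi-Lipschitz function of $e^{-\delta h/2T}$. So we already have a complete description at fixed temperature.

\begin{cor}\label{cor:fixedT}
Let $1-1/d\le\gamma\le2$. If $\Per(\La)$ and $\hn{e^{-\delta h/2T}}$ are both finite, then
\[
 \lim_{\alpha\to\infty}\alpha^{1-d}\mathrm H_\gamma(T,\mu;\alpha\La)=2\CB(a_{T,\mu},\partial\La;\eta_\gamma)\in(0,\infty).
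\]
In all other cases the limit is $+\infty$.
\end{cor}

\begin{proof}
Combine \eqref{eq:trace}, \eqref{eq:omega} and \eqref{eq:U} with Theorem~\ref{thm:limit} and Lemma~\ref{lem:lower}.
\end{proof}

\section{Main results on the high-temperature asymptotics}\label{sec:main}

\subsection{Case of a convergent fugacity}

The following condition only defines the limiting Hamiltonian. It involves no smoothness.

\begin{cond}\label{cond:h}
There are numbers $r_T>0$ and a function $h_\infty:\R^d\to[0,\infty]$ such that $h_T(\xi)=h(r_T\xi)/T$ satisfies $e^{-h_T}\to e^{-h_\infty}\ne0$ in $L^1$ as $T\to\infty$.
\end{cond}

Since $r_T^d\int e^{-h_T}=\int e^{-h/T}\to\infty$, it implies $r_T\to\infty$. Let $\delta=\delta_\gamma$, and put
\[
 \Phi_T=e^{-\delta h_T/2},\qquad\Phi_\infty=e^{-\delta h_\infty/2}.
\]
For $z\ge0$ define $f_{\gamma,z}$, up to an irrelevant affine function, by $f_{\gamma,z}''(t)=-t^{\delta-2}\omega_\gamma(zt)$. For $z>0$ we may take $f_{\gamma,z}(t)=z^{-\delta}\eta_\gamma(zt)$.

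\begin{thm}\label{thm:main}
Let $h$ satisfy Condition~\ref{cond:h} and let $\Per(\La)<\infty$. Let $\mu_T$ be such that $z_T=e^{\mu_T/T}\to z\in[0,\infty)$, and put $p_\infty=(z+e^{h_\infty})^{-1}$. Consider the following two statements.
\begin{itemize}
\item[\rm(A)] The integral $\CB(p_\infty,\partial\La;f_{\gamma,z})$ converges absolutely and, as $T\to\infty$ and $\alpha r_T\to\infty$,
\[
 (\alpha r_T)^{1-d}z_T^{-\delta}\,\mathrm H_\gamma(T,\mu_T;\alpha\La)\to2\CB(p_\infty,\partial\La;f_{\gamma,z}).
\]
\item[\rm(B)] $\Phi_T\conv\Phi_\infty$, that is, \eqref{eq:crit} holds.
\end{itemize}
Then:
\begin{enumerate}
\item If $\gamma\ge1-1/d$, then {\rm(B)} implies {\rm(A)}.
\item If $\gamma\le2$ or $z=0$, then {\rm(A)} implies {\rm(B)}.
\item If $\gamma<1-1/d$, then {\rm(B)} implies {\rm(A)}, provided that $\La$ is regular and $\Omega(\Phi_T;L)\to0$ as $T,L\to\infty$.
\end{enumerate}
In particular, {\rm(A)} and {\rm(B)} are equivalent for $1-1/d\le\gamma\le2$.
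\end{thm}

\begin{proof}
Put $p_T=(z_T+e^{h_T})^{-1}$ and $L=\alpha r_T$, so that $a_{T,\mu_T}(r_T\xi)=z_Tp_T(\xi)$. Then $p_T\to p_\infty$ in $L^1$. Fix $K>1/(1+z)$ with $zK<1$. As $h$ is bounded below, $p_T\le K$ and $z_TK<1$ for large $T$. A dilation and \eqref{eq:trace} give, for $X=\La$ and $X=\La^c$,
\begin{equation}\label{eq:scaled}
 z_T^{-\delta}\tr D(a_{T,\mu_T},\alpha X;\eta_\gamma)=\int\omega_\gamma(z_Tt)\,t^{\delta-2}\,d\nu_{p_T,LX}(t).
\end{equation}
Here $\omega_\gamma(z_Tt)\to\omega_\gamma(zt)$ uniformly on $[0,K]$.

We have $p_T^{\delta/2}=\Phi_T(1+z_T\Phi_T^{2/\delta})^{-\delta/2}$. The derivative of this expression with respect to $\Phi_T$ is $(1+z_T\Phi_T^{2/\delta})^{-1-\delta/2}\asymp1$. So, uniformly for large $T$,
\begin{equation}\label{eq:bilip}
 |\Delta p_T^{\delta/2}|\asymp|\Delta\Phi_T| .
\end{equation}
By Lemma~\ref{lem:dct}, (B) implies $p_T^{\delta/2}\conv p_\infty^{\delta/2}$. Parts 1 and 3 now follow from \eqref{eq:scaled}, \eqref{eq:U} and Theorem~\ref{thm:limit}, applied along arbitrary sequences.

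In part 2, for large $T$ the function $\omega_\gamma(z_Tt)$ has one sign and is bounded away from zero on $[0,K]$. Assume (A), and let $\alpha\to\infty$ before $T\to\infty$. Lemma~\ref{lem:lower} gives
\[
 \limsup_{T\to\infty}|\CB(p_T,\partial\La;f_{\gamma,z_T})|\le|\CB(p_\infty,\partial\La;f_{\gamma,z})|<\infty .
\]
Every sequence of temperatures tending to infinity has a subsequence along which $p_T\to p_\infty$ almost everywhere. Along it, the functions
\[
 t^{-2}\,|U(p_T(\xi),p_T(\xi+t\bn);f_{\gamma,z_T})|
\]
converge almost everywhere on $\partial^*\La\times\R^d\times\R$ to the corresponding function for $p_\infty$. By Fatou's lemma their integrals converge, and by Scheff\'e's lemma they converge in $L^1$.

By \eqref{eq:U} and \eqref{eq:bilip}, these functions are comparable to $t^{-2}|\Phi_T(\xi+t\bn)-\Phi_T(\xi)|^2$. Generalized dominated convergence shows that the left-hand side of \eqref{eq:dir} is finite for $u=\Phi_\infty$ and tends to zero for $u=\Phi_T-\Phi_\infty$. This is (B).
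\end{proof}

\subsection{Case of a fixed chemical potential}

If $\mu_T=\mu$ is constant, then $z=1$, and statement (A) reads
\begin{equation}\label{eq:mu}
 (\alpha r_T)^{1-d}\,\mathrm H_\gamma(T,\mu;\alpha\La)\to2\CB\big((1+e^{h_\infty})^{-1},\partial\La;\eta_\gamma\big).
\end{equation}
For $r_T=T^{1/2m}$ this is the formula of \cite[Theorem 6.1]{LSS22}.

\subsection{Case of a fixed particle density}

Suppose that $(2\pi)^{-d}\int a_{T,\mu_T}\to\rho>0$. This says that $r_T^d(2\pi)^{-d}\int z_Tp_T\to\rho$, so $\int z_Tp_T\to0$. The last integral increases with the fugacity, and it has a positive limit for every fixed positive fugacity. Hence $z_T\to0$, and then
\[
 z_T\sim\frac\rho{\varkappa\,r_T^d},\qquad\varkappa=(2\pi)^{-d}\int e^{-h_\infty}d\xi .
\]
Statement (A) becomes
\begin{equation}\label{eq:rho}
 (\alpha r_T)^{1-d}\big(\varkappa\,r_T^d/\rho\big)^{\delta}\,\mathrm H_\gamma(T,\mu_T;\alpha\La)\to2\CB(e^{-h_\infty},\partial\La;f_{\gamma,0}).
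\end{equation}
Here $f_{\gamma,0}(t)$ is $t^\gamma/(1-\gamma)$ for $\gamma<2$ with $\gamma\ne1$, is $-t\ln t$ for $\gamma=1$, is $-\frac43t^3$ for $\gamma=2$, and is $\frac\gamma{2(\gamma-1)}t^2$ for $\gamma>2$. For $r_T=T^{1/2m}$ this is the formula of \cite[Theorem 6.3]{LSS22}. By Theorem~\ref{thm:main}, it is equivalent to \eqref{eq:crit} for every $\gamma\ge1-1/d$.

\subsection{Hamiltonians of power growth, and the threshold $1-1/d$}

\begin{prop}\label{prop:power}
Let $s>0$ and $0<s_0\le\min(s,1)$. Let $h$ be continuous, and locally Lipschitz away from the origin, with $|\nabla h(\xi)|\lesssim|\xi|^{s-1}+|\xi|^{s_0-1}$. Suppose that $h(\xi)=h_\infty(\xi)+o(|\xi|^s)$ at infinity, where $h_\infty$ is homogeneous of degree $s$ and $\inf_{|\xi|=1}h_\infty>0$. Put $r_T=T^{1/s}$.

Then {\rm(A)}, and in particular \eqref{eq:mu} and \eqref{eq:rho}, hold for all $\gamma>0$ if $\La$ is regular, and for all $\gamma\ge1-1/d$ if $\Per(\La)<\infty$.
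\end{prop}

\begin{proof}
Uniformly in $T\ge1$ we have $h_T\ge c|\xi|^s-C$ and $|\nabla h_T|\lesssim|\xi|^{s-1}+|\xi|^{s_0-1}$. Also $h_T\to h_\infty$ for $\xi\ne0$. So Condition~\ref{cond:h} holds, $\Phi_T\to\Phi_\infty$ in $L^2$, and
\[
 \Phi_T\lesssim e^{-c|\xi|^s},\qquad|\nabla\Phi_T|\lesssim|\xi|^{s_0-1}e^{-c|\xi|^s}.
\]
Let $s_1=(1+s_0)/2$ and $\psi(\xi)=(1+|\xi|^{s_0-s_1})\langle\xi\rangle^{-d}$. Then $\psi\in L^2$, and
\[
 |\Phi_T(\xi-k)-\Phi_T(\xi)|\lesssim|k|^{s_1}\langle k\rangle^d\,\psi(\xi).
\]
Indeed, for $|k|\le\min(1,|\xi|/2)$ this follows from the gradient bound. For $|\xi|/2<|k|\le1$ it follows from $|\Phi_T(\xi)-\Phi_T(0)|\lesssim|\xi|^{s_0}$. For $|k|>1$ it follows from the decay of $\Phi_T$.

Since $s_1>1/2$, we obtain (B), using dominated convergence for $|\xi-\xi'|\le1$ and $L^2$ convergence for $|\xi-\xi'|>1$. By the choice of $N$ we also get $\Omega(\Phi_T;L)\lesssim L^{1-2s_1}=L^{-s_0}$ for $L\ge1$. Now apply Theorem~\ref{thm:main}.
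\end{proof}

With $s=2m$ and $s_0=1$, this contains both asymptotic theorems of \cite{LSS22}. It also covers $\sqrt{1+|\xi|^2}$, and $|\xi|^s$ for every $s>0$, in all dimensions.

\begin{prop}\label{prop:counter}
Let $d\ge2$ and $\gamma<1-1/d$, and let $\La$ be a cube with sides parallel to the axes. There is a locally Lipschitz Hamiltonian that satisfies Condition~\ref{cond:h} and {\rm(B)}, but for which $\mathrm H_\gamma(T,\mu;\alpha\La)=\infty$ for all $T$, $\mu$ and $\alpha$.
\end{prop}

\begin{proof}
Let $w_j=j^{-1/(d\gamma)}$ for $j\ge1$. Then $\sum w_j^{d-1}<\infty$, while $\sum w_j^{d\gamma}=\infty$. With $e_1$ the first unit vector, put
\[
 h(\xi)=\min\Big\{|\xi|^2,\ \inf_jw_j^{-2}|\xi-2^je_1|^2\Big\},\qquad r_T=T^{1/2},\qquad h_\infty(\xi)=|\xi|^2 .
\]
Then $\Phi_T$ is the supremum of $\Phi_\infty$ and the Gaussians $\phi_{j,T}=\Phi_\infty((\cdot-2^jT^{-1/2}e_1)/w_j)$. Independently of $T$, we have $\hn{\phi_{j,T}}^2=Cw_j^{d-1}$, and the integral of any fixed power of $\phi_{j,T}$ is $Cw_j^d$.

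As $T\to\infty$, each $\phi_{j,T}$ tends to $\Phi_\infty(\cdot/w_j)\le\Phi_\infty$, both in $L^p$ and in $\hn\cdot$. Summing over $j$ gives Condition~\ref{cond:h}. Statement (B) follows from Lemma~\ref{lem:dct}, because $|\Delta\Phi_T|^2\le|\Delta\Phi_\infty|^2+\sum_j|\Delta\phi_{j,T}|^2$.

Fix $T,\mu,\alpha$, and let $A=\op(a_{T,\mu})$ and $P=\chi_{\alpha\La}$. Choose a normalized $\psi$ with $\hat\psi\in C_c^\infty(B(0,1))$ and $\psi(0)\ne0$. The functions $\psi_j(x)=w_j^{d/2}e^{i2^jx_1}\psi(w_jx)$ have disjoint Fourier supports, on which $h\le1$. Hence $A\ge c\sum_j|\psi_j\rangle\langle\psi_j|$.

Consider the Gram matrix of the vectors $w_j^{-d/2}P\psi_j$. Its diagonal entries tend to $|\alpha\La||\psi(0)|^2$. Its off-diagonal entries are $O(2^{-\max(j,j')})$, by integration by parts in $x_1$. So for large $j_0$ its restriction to the indices $j\ge j_0$ is bounded below by a positive constant. By the min-max principle, the $l$-th eigenvalue of $PAP$ is at least $c\,w_{j_0+l}^d$.

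It follows that $\tr\eta_\gamma(PAP)\gtrsim\sum_{j>j_0}w_j^{d\gamma}=\infty$. On the other hand, $\tr P\eta_\gamma(A)P\lesssim\int e^{-\gamma h/T}<\infty$. The trace belonging to the complement is positive by Theorem~\ref{thm:pos}. Thus $\mathrm H_\gamma=\infty$.
\end{proof}

\subsection{Concluding remarks}

\begin{enumerate}
\item For $\gamma>2$ the function $f_{\gamma,0}$ is strictly convex, so the limit in \eqref{eq:rho} is negative, as observed in \cite{LSS22}. Together with Theorem~\ref{thm:pos}, this shows that the EE is positive at all temperatures and densities exactly when $\gamma\le2$.

\item Since $r_T\to\infty$, statement (A) includes the limit $T\to\infty$ for a fixed region. The necessity of (B) is asserted only for the joint limit.

\item The two traces in $\mathrm H_\gamma$ were treated separately, and under the hypotheses of parts 1 and 3 of Theorem~\ref{thm:main} each contributes half of the limit. The first trace is the local entropy of $\alpha\La$ minus its volume term. So the same results give the surface term of the local entropy.

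\item Two cases of the characterization remain open. For $\gamma<1-1/d$, statement (B) is necessary and not sufficient, and we do not claim that the additional condition on $\Omega$ is necessary. For $\gamma>2$ and $z>0$, the integrand of $\CB$ can change sign, and we have proved only that (B) is sufficient.
\end{enumerate}

\end{document}
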